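\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}

\title{When Can Demand Data Tell Gains from Losses?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether any welfare criterion that respects unanimity can be computed from the demand of consumers with unobserved heterogeneous preferences. Without restrictions the answer is no, for any number of goods and any fixed number $T$ of observations per consumer. Given two non-nested budgets, we construct two populations with normal, nearly Cobb--Douglas demands and exactly the same $T$-period panels, such that everyone in one population prefers the first budget and everyone in the other prefers the second. We then determine which restrictions on Engel curves remove the problem when the coefficients of those curves are consumer-specific functions of prices. For smooth families with two goods, and for linear systems with any number of goods, there are only two cases. Either indirect utility has the form $\Phi(p,y)+\psi^\omega(p)$ and mean demand identifies a utilitarian criterion exactly, or no finite panel identifies any Paretian criterion. The linear, log-linear and quadratic systems all fall in the second case. We also show that these reversals can be large, and that average compensating variation is unidentified at every regular two-good cross section.
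\end{abstract}

\section{Introduction}

Demand data are used to judge tax reforms, trade shocks and inflation. Households differ in ways the analyst cannot see, and each household is observed at only one or a few budgets. Hausman and Newey (2016) show by example that cross sections need not identify average exact consumer surplus in this setting. Gauthier, Maes and Malhotra (2023) show that cross sections do identify the $n$th moment of the compensating variation to order $n+1$ in a small price change. They ask what short panels would add.

These findings leave three routes to exact welfare analysis open. One could replace average surplus by another criterion. One could observe each household several times. Or one could restrict the shape of Engel curves, as most empirical demand systems do. In this paper we show that the first two routes fail, even together, and we characterize when the third succeeds.

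We require only that a criterion follow the population when the population is unanimous. The obstacle is a \emph{Pareto reversal}: two populations that generate the same data, although everyone in one gains from a reform and everyone in the other loses.

To see how this can happen with two goods, let $p$ be the relative price, $y$ income, and $\varphi$ a uniformly distributed angle. Consider two populations with budget shares
\begin{equation}\label{eq:example}
w_1^\varphi(p,y)=\tfrac12+\tfrac15\sin\big(2\log y+\varphi\big),\qquad
w_2^\varphi(p,y)=\tfrac12+\tfrac15\sin\big(2\log (y/p)+\varphi\big).
\end{equation}
All these consumers maximize utility, and both goods are normal. The distribution of shares is the same in both populations at every budget. Now raise $\log p$ by $\Delta=10\pi/\sqrt{21}\approx6.86$, a value chosen because it gives a closed form. Every member of the first population needs log income to rise by exactly $\pi\approx3.14$. Every member of the second needs $\Delta-\pi\approx3.71$ (Appendix~\ref{app:example}). If log income rises by $\Delta/2$, as the mean share recommends, the first population unanimously gains and the second unanimously loses. Along her indifference curve, a member of the first population lingers where her share is low, and a member of the second where it is high. A cross section does not record this.

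Our first theorem shows that the phenomenon is general and survives repeated observation. Take any $T$, any number of goods, and any compact population. Arbitrarily close to its data lies a $T$-period panel that is consistent with every sufficiently small reassignment of welfare across consumers and across finitely many price vectors. It follows that a Paretian comparison of two budgets is identified only when one budget set contains the other.

Our second theorem concerns models that fix a family of Engel curves and let its coefficients vary freely with prices and across consumers. It covers smooth families for two goods and linear systems for any number of goods. Such a model admits a Paretian criterion identified by some finite panel if and only if indirect utility can be written as
\[
v^\omega(p,y)=\Phi(p,y)+\psi^\omega(p).
\]
In that case no panel is needed, because mean demand identifies the change in average utility for price changes of any size. Within this class, therefore, either the representative consumer already gives a Paretian ranking, or no rule based on any finite panel does.

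We then study the size and prevalence of the problem. With unrestricted income effects, a reversal can span almost the whole interval from zero to the Laspeyres bound. With normal goods and nearly constant shares, real incomes in two indistinguishable populations can diverge without bound. With two goods, every regular cross section has two rationalizations such that almost every consumer needs strictly more compensation in one than in the other.

\paragraph{Related literature.}
The closest results are those of Hausman and Newey (2016) and Gauthier, Maes and Malhotra (2023), which concern particular money-metric statistics in cross sections. Our impossibility result applies to every Paretian criterion and every finite panel. This includes the median compensating variation advocated by Echenique and Valenzuela-Stookey (2024). It does not affect local expansions for a fixed population, or bounds based on known limits to income effects, such as those that Chernozhukov et al.\ (2026) estimate from panels. Point identification is known under scalar monotone heterogeneity (Hoderlein and Vanhems, 2018), with certain random coefficients (Lewbel and Pendakur, 2017), and in discrete choice (Bhattacharya, 2015). Those models lie outside the class that we classify.

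Dow and Werlang (1988), Kirman (1992) and Jerison (1994) discuss how a representative consumer can contradict a unanimous population. That is a failure of one rule based on aggregate demand. Sandomirskiy and Ushchev (2024) show that market demand does not determine equivalent variation even under homotheticity. On the positive side, it is familiar that Roy's identity can be averaged when the marginal utility of income is common. This underlies the aggregation results of Gorman (1953) and Eisenberg (1961), and Allen and Rehbeck (2019) identify average indirect utility in models with additive heterogeneity. Our contribution in Theorem~\ref{thm:dichotomy} is the converse. Its conclusion parallels the role of interpersonally comparable units in social choice (Sen, 1970; d'Aspremont and Gevers, 1977).

The proofs borrow ideas from other fields. The absence of reversals is a cancellation condition in the sense of Scott (1964). We hide information by parity and secret sharing (Minsky and Papert, 1969; Shamir, 1979), and we compute with it by composing noncommuting maps, as in Barrington (1989). Russell and Farris (1993) use vector fields on the income line to study Gorman's (1981) demand systems.

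\paragraph{Outline of the paper.}
Section~\ref{sec:framework} sets out the framework. Section~\ref{sec:identification} proves the impossibility theorem and the classification. Section~\ref{sec:further} treats the size of reversals, regular cross sections, and the additive model. Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendix.

\section{Framework}\label{sec:framework}

\paragraph{Setup and notation.}
There are $k+1\ge2$ goods, and the last is the numeraire. A budget is $b=(p,y)$, with $p\in\R^k_{++}$. Budgets range over a compact box $\B=P\times Y\subset\R^{k+1}_{++}$ with nonempty interior, unless stated otherwise. A function is \emph{smooth} if it is $C^\infty$ on a neighborhood of its domain. We write $\nabla$ for the price gradient, $D_y$ for the income derivative, and $e_1$ for the first unit vector. For $s\in\{0,1\}^n$, let $|s|=\sum_i s_i$.

\paragraph{Consumer demand.}
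A \emph{consumer} is a smooth indirect utility function $v$ on $\B$ with marginal utility of income $\lambda:=D_yv>0$, whose demand $q:=-\nabla v/\lambda$ satisfies
\begin{equation}\label{eq:regular}
q\gg0,\qquad p\cdot q<y,\qquad S:=D_pq+D_yq\,q^\top\ \text{ is negative definite}.
\end{equation}
Such a $v$ is strictly quasi-convex, and $q$ maximizes a monotone quasi-concave utility function.\footnote{In the direction $(h,q\cdot h)$ tangent to a level set, the Hessian of $v$ equals $-\lambda h^\top Sh>0$. By standard duality, the direct utility of a bundle can be taken to be the infimum of $v$ over the budgets at which it is affordable.} The conditions in \eqref{eq:regular} are open in the $C^1$ topology on demand. The compensating variation solves $v(p^1,y+CV)=v(p^0,y)$.

\begin{lem}\label{lem:level}
Let $v$ be a consumer and $w$ a smooth function with $dw$ proportional to $dv$ at every budget. Then $w=F(v)$ for a smooth $F$. In particular, consumers with the same demand rank budgets in the same way.
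\end{lem}

\begin{proof}
Let $b^+$ be the corner of $\B$ with the lowest prices and highest income. The derivative of $v$ is positive along every segment directed to $b^+$. Two budgets with the same value $c<v(b^+)$ are joined by a segment on which $v\le c$. Sliding each point of that segment toward $b^+$ until $v=c$ gives a smooth path within the level set, and $w$ is constant on this path. Restricting $v$ and $w$ to the diagonal through $b^+$ shows that $F$ is smooth.
\end{proof}

\paragraph{Populations and data.}
A \emph{population} is a random consumer $v^\omega$. It is \emph{compact} if its members lie in a $C^\infty$-compact set of consumers. Budgets are assigned independently of $\omega$. The \emph{$T$-panel} of a population is the collection of the joint laws of
\[
\big(q^\omega(b_1),\dots,q^\omega(b_T)\big),\qquad b_1,\dots,b_T\in\B.
\]
The $1$-panel is the cross section. Two populations are \emph{$T$-equivalent} if their $T$-panels coincide. Mean demand is $M(b):=\E[q^\omega(b)]$.

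\paragraph{Welfare criteria.}
A \emph{model} $\D$ is a set of consumers. A \emph{criterion} on $\D$ says, for each population in $\D$ and each pair of budgets, whether $b^1$ is better than $b^0$. It is \emph{Paretian} if it says yes when everyone strictly prefers $b^1$ and no when everyone strictly prefers $b^0$. It is \emph{identified by $T$-panels} if it gives the same answers for $T$-equivalent populations. We do not require transitivity, continuity or additivity.

A \emph{Pareto reversal of order $T$} consists of two budgets and two $T$-equivalent populations with unanimous and opposite strict rankings of those budgets. If $\D$ contains one, then no Paretian criterion on $\D$ is identified by $T$-panels.

\section{Identification}\label{sec:identification}

We first describe a way of perturbing preferences whose effect on demand is local in prices, while its effect on welfare accumulates. We apply it to unrestricted heterogeneity, and then within models that restrict Engel curves.

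\subsection{Perturbing a consumer}

Fix a smooth function $\bar v$ on $\B$ with $\bar\lambda:=D_y\bar v>0$, and put $\bar q:=-\nabla\bar v/\bar\lambda$. Fix also a smooth scalar price index $\ell(p)$ and a number $t_0$. A \emph{field} is a smooth function $X(t,u)$ on $\R^2$ with $|X|\le C(1+|u|)$ for some $C$. Let $\Psi_t$ be the flow of $du/dt=X(t,u)$ from time $t_0$ to time $t$. It is an increasing diffeomorphism of $\R$. Define
\[
v_X(p,y):=\Psi_{\ell(p)}^{-1}\big(\bar v(p,y)\big).
\]

\begin{lem}\label{lem:flow}
The function $v_X$ satisfies $D_yv_X>0$ and has demand
\begin{equation}\label{eq:demand}
q_X=\bar q+\frac{X(\ell,\bar v)}{\bar\lambda}\,\nabla\ell .
\end{equation}
If $\bar v$ is a consumer and $X$ is sufficiently $C^1$-small on the range of $(\ell,\bar v)$, then $v_X$ is a consumer. The required smallness is uniform over compact sets of consumers $\bar v$.
\end{lem}

\begin{proof}
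Differentiating $\bar v=\Psi_\ell(v_X)$ gives
\[
\Psi_\ell'(v_X)\,dv_X=d\bar v-X(\ell,\bar v)\,d\ell=\bar\lambda\,(dy-q_X\cdot dp).
\]
The remaining claims follow from the openness of \eqref{eq:regular}.
\end{proof}

We build fields from \emph{steps}, which are fields supported on disjoint closed intervals of $t$. By \eqref{eq:demand}, demand at any one price vector depends on at most one step. The ranking of two budgets depends on the composition of all the steps between them.

Let $\beta\ge0$ be a smooth bump function with integral one. The flow across the step $c\beta(t)$ adds $c$ to $u$. The flow across the step $(\log\rho)\beta(t)u$ multiplies $u$ by $\rho$.

\subsection{Unrestricted heterogeneity}

\begin{thm}\label{thm:anything}
Fix a compact population $v^\omega$, distinct prices $p^0,\dots,p^m\in P$, integers $T,r\ge1$, and $\varepsilon>0$. There is a $\delta>0$ with the following property. For every random vector $z\in[-\delta,\delta]^m$, jointly distributed with $\omega$ in any way, there is a population $v^{\omega,\varphi}$ such that:
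\begin{enumerate}
\item[(a)] $\|q^{\omega,\varphi}-q^\omega\|_{C^r}<\varepsilon$;
\item[(b)] for all $y$ and $j\ge1$, $v^{\omega,\varphi}(p^0,y)=v^\omega(p^0,y)$ and $v^{\omega,\varphi}(p^j,y)=v^\omega(p^j,y)+z_j$;
\item[(c)] the $T$-panel is the same for every choice of $z$.
\end{enumerate}
\end{thm}

If utility is measured as equivalent income at prices $p^0$, then $z_j$ is an amount of money. The theorem says that one data set is consistent with all small allocations of these amounts.

\begin{proof}
Put $n=T+1$.

\emph{Step 1: a translation that depends on $n$ angles.} Fix an interval $I$ and $\gamma\in(0,1)$. For angles $\varphi_1,\dots,\varphi_n$, consider the $3^n$ products $\rho_1\cdots\rho_n$ with
\[
\rho_i\in\{1,\ 1+\gamma\cos\varphi_i,\ 1+\gamma\sin\varphi_i\}.
\]
They span the same space as the products whose $i$th factor is $1$, $\cos\varphi_i$ or $\sin\varphi_i$. Hence there are constants $c_\nu$, depending on $\gamma$, such that
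\[
\cos(\varphi_1+\dots+\varphi_n)=\sum_{\nu=1}^{3^n}c_\nu\prod_{i=1}^n\rho_{\nu i}(\varphi_i).
\]
For each $\nu$, use $2n+1$ steps inside $I$: divide $u$ successively by $\rho_{\nu1},\dots,\rho_{\nu n}$, add $\pm\delta c_\nu$, and multiply successively by $\rho_{\nu1},\dots,\rho_{\nu n}$. Together these steps add $\pm\delta c_\nu\prod_i\rho_{\nu i}$ to $u$. Doing this for every $\nu$ makes the flow across $I$ equal to
\begin{equation}\label{eq:translation}
u\mapsto u\pm\delta\cos(\varphi_1+\dots+\varphi_n).
\end{equation}
Each step depends on at most one angle. The number of steps and their bump functions do not depend on $\gamma$ or $\delta$. Choosing first $\gamma$ and then $\delta$ small therefore makes the field arbitrarily $C^r$-small on compact sets, uniformly in the angles.

\emph{Step 2: placing the translations.} Choose a linear $\ell$ for which the numbers $t_j:=\ell(p^j)$ are distinct. For each $j\ge1$, take a block of angles $\varphi_{j1},\dots,\varphi_{jn}$ and set $\zeta_j:=\delta\cos\sum_i\varphi_{ji}$. By Step 1, we can subtract $\zeta_j$ on a short interval just left of $t_j$ and add it back on a short interval just right of $t_j$. Then $\Psi_{t_j}(u)=u-\zeta_j$, on whichever side of $t_0$ the point $t_j$ lies. Apply this field to $\bar v=v^\omega$ and call the result $v^{\omega,\varphi}$. Lemma~\ref{lem:flow} shows that it is a consumer satisfying (a), and (b) holds with $\zeta_j$ in place of $z_j$.

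\emph{Step 3: drawing the angles.} Let the angles $\varphi_{ji}$ with $i\le T$ be uniform on the circle, independent of each other and of $(\omega,z)$. Set
\[
\varphi_{jn}:=\arccos(z_j/\delta)-\sum_{i\le T}\varphi_{ji}.
\]
Then $\zeta_j=z_j$. Conditional on $(\omega,z)$, any $T$ of the $mn$ angles are independent and uniform, because they omit at least one angle from each block. The demands at $T$ given budgets are functions of $\omega$ and at most $T$ angles. Their joint law therefore does not depend on $z$.
\end{proof}

\begin{cor}\label{cor:reversal}
Let $b^0,b^1\in\B$, and suppose that neither budget set contains the other. For every $T$ there is a Pareto reversal of order $T$ between $b^0$ and $b^1$. Its consumers can be chosen so that all $k+1$ goods are strictly normal and budget shares are affine in $\log y$ and arbitrarily close to constants.
\end{cor}

\begin{proof}
The vector with entries $d_j=\log(y^1/p^1_j)-\log(y^0/p^0_j)$, $j=1,\dots,k+1$, has a positive entry and a negative entry. So $\sum_j\alpha_jd_j=0$ for some positive weights summing to one. The Cobb--Douglas consumer $\bar v=\log y-\sum_{j\le k}\alpha_j\log p_j$ is then indifferent between $b^0$ and $b^1$. Apply Theorem~\ref{thm:anything} to her with $z_1=\delta$ and with $z_1=-\delta$. Normality follows from (a). Shares are affine in $\log y$ by \eqref{eq:demand}, because the field is affine in $u$.
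\end{proof}

\begin{rem}
Richer observations at $T$ price vectors do not help. Each price vector has a neighborhood on which demand involves at most one angle. The analyst may thus observe the consumer's whole Engel curve and all its price derivatives at each of them. She may also choose the prices adaptively, since the first $T$ angles revealed are independent and uniform in whatever order they are revealed.
\end{rem}

\subsection{Restrictions on Engel curves}

Demand systems are usually specified by a family of Engel curves whose coefficients are functions of prices (Gorman, 1981; Lewbel, 1991). We let each consumer have her own coefficient functions, subject only to rationality. An \emph{Engel system} is a model of one of the following two types.

\paragraph{Type A: two goods, any smooth family.}
Let $k=1$. Let $G(p,y,\eta)$ be smooth, with $\eta$ in an open subset of $\R^d$ and $D_\eta G\neq0$ everywhere. The model contains all consumers with demand
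\[
q(p,y)=G\big(p,y,\eta(p)\big)
\]
for some smooth function $\eta$. We call such a function admissible. We assume that, for each $p$, the set $H_p:=\{\eta(p):\eta\text{ admissible}\}$ is nonempty and connected.

\paragraph{Type B: any number of goods, linear systems.}
Fix a consumer $\bar v$ and smooth functions $f_1,\dots,f_d$ with no common zero on the range of $\bar v$. The model contains all consumers with demand
\[
q(p,y)=\bar q(p,y)+\sum_{i=1}^d a_i(p)\,\frac{f_i(\bar v(p,y))}{\bar\lambda(p,y)}
\]
for some smooth functions $a_i:P\to\R^k$.

\medskip
Type B includes the standard systems. When $\bar v$ is Cobb--Douglas, $f=1$ gives homothetic demands. The choice $f=(1,u)$ gives shares linear in log income, as in Deaton and Muellbauer (1980). The choice $f=(1,u,u^2)$ gives quadratic shares, as in Banks, Blundell and Lewbel (1997). When $\bar v$ is quasi-linear, $f=1$ gives quasi-linear demands and $f=(1,u)$ gives linear Engel curves. Appendix~\ref{app:linear} shows that, with three or more goods, the way the basis functions depend on $\bar v$ is forced by Slutsky symmetry whenever the coefficients can be varied freely.

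The next lemma gives a first-order condition for reversals of all orders. It applies when a model can both shift an indifference surface and, independently, change the spacing of nearby surfaces.

\begin{lem}\label{lem:parity}
Let $\bar v\in\D$ and $\ell(p)=p_1$. Let $Z(t,u,\xi)$ be smooth and bounded for $(t,u)\in\R^2$ and $\xi$ near $0\in\R^d$, with $Z(t,u,0)=0$. Suppose that $v_X\in\D$ whenever $X(t,u)=Z(t,u,\xi(t))$ and the control $\xi(\cdot)$ is smooth, compactly supported and sufficiently $C^1$-small. For an interior budget $b^*=(p^*,y^*)$, put $t^*=p_1^*$, $u^*=\bar v(b^*)$, and
\[
K(t):=\begin{pmatrix}D_\xi Z(t,u^*,0)\\ D_uD_\xi Z(t,u^*,0)\end{pmatrix}\in\R^{2\times d}.
\]
If the $2\times2d$ matrix $[K(t^*),\,K'(t^*)]$ has rank two, then $\D$ contains Pareto reversals of every order.
\end{lem}

\begin{proof}
Choose a short interval $J=[t_0,t_1]$ around $t^*$ on which the rank condition holds. If $J$ is short enough, there are budgets $b^0,b^1\in\B$ with first prices $t_0,t_1$ and with $\bar v(b^0)=\bar v(b^1)=u^*$.

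\emph{Step 1: the available steps.} Let $I\subset J$ be an open interval. For a control $\xi$ supported in $I$, let $\Psi^\xi$ be the flow across $I$. The derivative at $\xi=0$ of the map
\[
\xi\mapsto\big(\Psi^\xi(u^*),\,D_u\Psi^\xi(u^*)\big)
\]
is $\xi\mapsto\int_IK(t)\xi(t)\,dt$. This linear map is onto $\R^2$. Otherwise a nonzero row vector would annihilate $K$ throughout $I$, and hence also $K'$.

Restrict to a two-dimensional space of controls on which the derivative is invertible. The inverse function theorem gives controls $\xi_I(c,\rho)$, smooth in $(c,\rho)$ near $(0,1)$, with $\xi_I(0,1)=0$ and
\[
\Psi^\xi(u^*)=u^*+c,\qquad D_u\Psi^\xi(u^*)=\rho .
\]

\emph{Step 2: computing parity.} Let $n=T+1$ and $s\in\{0,1\}^n$. Divide $J$ into $n+1$ consecutive blocks, labeled $j=n,n-1,\dots,0$, each made of $n+1$ intervals. In block $j$, use the control $\xi_I(0,\rho^{s_i})$ on the $i$th interval for $i\le n$. On the last interval use $\xi_I(\varepsilon c_j,1)$.

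Fix $\rho>1$ close enough to one that the first kind of control is small. By polynomial interpolation, choose $c_0,\dots,c_n$ so that
\[
\sum_{j=0}^nc_j\rho^{ji}=(-1)^i,\qquad i=0,\dots,n.
\]
Let $E_s(\varepsilon)$ be the image of $u^*$ under the flow across $J$. At $\varepsilon=0$ every step fixes $u^*$, so $E_s(0)=u^*$. The shift in block $j$ is followed by $j$ blocks, each with derivative $\rho^{|s|}$ at $u^*$. The chain rule therefore gives
\[
E_s'(0)=\sum_{j=0}^nc_j\rho^{j|s|}=(-1)^{|s|}.
\]
Fix $\varepsilon>0$ so small that all $2^n$ perturbed consumers $v_s$ lie in $\D$ and $E_s(\varepsilon)-u^*$ has the sign $(-1)^{|s|}$.

\emph{Step 3: the populations.} We have $v_s(b^0)=u^*$ and $v_s(b^1)=\Psi_{t_1}^{-1}(u^*)$. Thus $v_s$ strictly prefers $b^0$ if $|s|$ is even and $b^1$ if $|s|$ is odd. Let $s$ be uniform on the even strings in one population and on the odd strings in the other. In both, any $T$ bits are independent and uniform. Demand at a given budget depends on at most one bit, so the populations are $T$-equivalent.
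\end{proof}

We can now state the classification.

\begin{thm}\label{thm:dichotomy}
For an Engel system $\D$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some $T$, some Paretian criterion on $\D$ is identified by $T$-panels.
\item[(ii)] There is a smooth $\Phi$ with $D_y\Phi>0$ such that every consumer in $\D$ is represented, up to an increasing transformation, by
\begin{equation}\label{eq:additive}
v^\omega(p,y)=\Phi(p,y)+\psi^\omega(p).
\end{equation}
\item[(iii)] There is a smooth $\lambda>0$ such that the following criterion is Paretian on $\D$: $b^1$ is better than $b^0$ if and only if
\begin{equation}\label{eq:formula}
\int_{b^0}^{b^1}\lambda(p,y)\,\big(dy-M(p,y)\cdot dp\big)>0,
\end{equation}
where the integral is along the segment from $b^0$ to $b^1$.
\end{enumerate}
Under (ii) one may take $\lambda=D_y\Phi$, and the integral then equals $\E[v^\omega(b^1)-v^\omega(b^0)]$. If (ii) fails, $\D$ contains Pareto reversals of every order. For type B, (ii) holds exactly when $f_1,\dots,f_d$ span a one-dimensional space on the range of $\bar v$.
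\end{thm}

\begin{proof}
Statement (iii) implies (i) with $T=1$. Under (ii), Roy's identity gives $dv^\omega=\lambda\,(dy-q^\omega\cdot dp)$ with the common function $\lambda=D_y\Phi$. Demands are uniformly bounded by \eqref{eq:regular}. Integrating along the segment and applying Fubini's theorem yields the formula for average utility, and hence (iii).

It remains to derive (ii) from the absence of reversals of some order. We treat type B here and type A in Appendix~\ref{app:typeA}.

Apply Lemma~\ref{lem:parity} with $Z(t,u,\xi)=\sum_i\xi_if_i(u)$, cut off outside the range of $\bar v$. By \eqref{eq:demand}, small controls give consumers in $\D$. The rank condition must fail, so the vectors $f(u)$ and $f'(u)$ are linearly dependent throughout the range of $\bar v$. Since $f\ne0$, we have $f'=\kappa f$ for a smooth scalar function $\kappa$. Therefore $f$ is a constant vector times the positive function $f_0=\exp\int\kappa$, and its components span a one-dimensional space.

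Whenever $f$ has this form, put $\Phi=F(\bar v)$ with $F'=1/f_0$. Each consumer in $\D$ has demand $q=\bar q+a(p)/D_y\Phi$ for some function $a$. The one-form
\[
\theta:=D_y\Phi\,(dy-q\cdot dp)=d\Phi-a\cdot dp
\]
is a multiple of the differential of her indirect utility, so $\theta\wedge d\theta=0$. The terms containing $dy$ in this equation say that $a\cdot dp$ is closed. Hence $a=-\nabla\psi$ on the box $P$, and $q$ is the demand of $\Phi+\psi$. Lemma~\ref{lem:level} gives (ii).
\end{proof}

\begin{rem}
Normalize $\psi^\omega$ to vanish at one price vector. The integral in \eqref{eq:formula} is then the change in $\Phi+\E\psi^\omega$, and Roy's identity applied to this function returns $M$. The criterion thus agrees with the method of Hausman (1981) and Vartia (1983) applied to mean demand.

The function $\Phi$ need not be known in advance. Under \eqref{eq:additive}, the standard deviation of demand for a good has the form $c(p)/\lambda(p,y)$. If demand is dispersed at every price, this identifies $D_y\log\lambda$. The identity $\nabla\lambda+D_y(\lambda M)=0$ then identifies $\lambda$ up to a constant factor.
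\end{rem}

\begin{rem}
Homothetic preferences, quasi-linear preferences and Gorman preferences with common slopes satisfy \eqref{eq:additive}. The common function $\Phi$ can also generate highly nonlinear Engel curves. What matters is that the model has only one free income pattern. A second one, even the slope of a linear Engel curve, produces reversals of every order.
\end{rem}

\section{Further results and extensions}\label{sec:further}

\subsection{The size of reversals}

The welfare differences in Theorem~\ref{thm:anything} are small, because the theorem stays close to a given population and to given prices. Dropping either restriction makes them large.

Suppose prices rise from $p^0$ to $p^1\ge p^0$, with $p^1\neq p^0$. If a consumer buys $x$ at $(p^0,y^0)$, this single observation implies $0<CV<L$, where $L:=x\cdot(p^1-p^0)$ is the Laspeyres compensation. In the worst case, a finite panel adds nothing to these bounds.

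\begin{prop}\label{prop:gap}
Let $x\gg0$ satisfy $p\cdot x<y$ on $\B$, and let $y^0,\,y^0+L\in Y$. For every $T$ and $\varepsilon\in(0,1)$ there are two $T$-equivalent populations whose members all buy $x$ at $(p^0,y^0)$, such that $CV>(1-\varepsilon)L$ for everyone in the first and $CV<\varepsilon L$ for everyone in the second.
\end{prop}

\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

Proposition~\ref{prop:gap} uses large income effects. The next result keeps income effects close to those of a Cobb--Douglas consumer and lets the price change grow. Here consumers are defined on all positive budgets. We normalize $v$ to equal $\log y$ when all prices are one, so that $v$ is log real income.

\begin{prop}\label{prop:longrun}
Let $\bar v=\log y-\sum_{j\le k}\alpha_j\log p_j$, with $\alpha\gg0$ and $\sum_{j\le k}\alpha_j<1$. For every $T$ and $\varepsilon>0$ there are a constant $g>0$ and two populations that are $T$-equivalent on $\R^{k+1}_{++}$, with the following properties. All goods are normal, and average and marginal budget shares are everywhere within $\varepsilon$ of $\alpha$. At every budget with $\log p_1=N\in\mathbb N$,
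\[
v\ge\bar v+gN\ \text{ for everyone in the first},\qquad v\le\bar v-gN\ \text{ for everyone in the second}.
\]
\end{prop}

\begin{proof}
See Appendix~\ref{app:longrun}.
\end{proof}

Along a path on which $\log p_1$ grows linearly and $\bar v$ is constant, every real income grows exponentially in one economy and shrinks exponentially in the other. Jaravel and Lashkari (2024) and Baqaee, Burstein and Koike-Mori (2024) recover long-run welfare by matching households across repeated cross sections. Proposition~\ref{prop:longrun} shows that errors from unrestricted persistent heterogeneity need not average out over households or over time.

\subsection{Nonidentification at every regular cross section}

So far we have constructed the data. For two-good cross sections we can take the data as given. Let $Q(p,y,\tau)$ be the $\tau$th quantile of demand. Call the cross section \emph{regular} if $Q$ is smooth on $\B\times[0,1]$, $D_\tau Q>0$, and each $Q(\cdot,\cdot,\tau)$ satisfies \eqref{eq:regular}.

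Fix $p^0<p^1$ in $P$ and an income $y^0$. Let $e_\tau$ solve $e'=Q(p,e,\tau)$ with $e(p^0)=y^0$. Assume that these curves stay in the interior of $Y$ on $[p^0,p^1]$, for all $\tau\in[0,1]$.

\begin{thm}\label{thm:every}
Every such regular cross section is generated by two populations, defined on a common probability space, whose compensating variations for the change from $p^0$ to $p^1$ at income $y^0$ satisfy
\[
CV_+^\omega>CV_-^\omega\quad\text{almost surely}.
\]
Their demands can be taken arbitrarily $C^\infty$-close to the quantile demands. In particular, $\E[U(CV^\omega)]$ is not identified for any strictly increasing $U$.
\end{thm}

\begin{proof}
Choose nonzero bump functions $\beta_1,\beta_2\ge0$ supported in disjoint intervals of $(p^0,p^1)$, with $\beta_1$ to the left. For $s\in\{-1,1\}^2$ and $r\in[0,1]$, put
\[
A_s(p,y,r):=r(1-r)\Big[s_1\beta_1(p)+s_2\beta_2(p)\big(y-e_r(p)\big)\Big].
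\]
For small $\varepsilon>0$, the map $r\mapsto r-\varepsilon A_s(p,y,r)$ is an increasing diffeomorphism of $[0,1]$. Let $R_s(p,y,\tau)$ be its inverse, and define
\[
q^{\tau,s}(p,y):=Q\big(p,y,R_s(p,y,\tau)\big).
\]
As $\varepsilon\to0$, these functions converge to the quantile demands in $C^\infty$, uniformly in $\tau$. So they satisfy \eqref{eq:regular} for small $\varepsilon$. They are demands of consumers, by Lemma~\ref{lem:flow} with $\bar v=y$ and $\ell=p$.

Let $\tau$ be uniform on $(0,1)$ and let $s_1$ be an independent fair sign. Set $s_2=s_1$ in population $+$ and $s_2=-s_1$ in population $-$. In both,
\[
\Pr[R_s\le r]=r-\varepsilon\,\E[A_s(p,y,r)]=r.
\]
Both populations therefore generate the given cross section.

Now fix $\tau\in(0,1)$. Let $E_s(p)$ be the compensated income of type $(\tau,s)$, so that $E_s'=q^{\tau,s}(p,E_s)$ and $E_s(p^0)=y^0$. For small $\varepsilon$, all curves below stay in $Y$. Since $r-\varepsilon A_s$ is increasing in $r$, the difference $R_s-\tau$ has the sign of $A_s(p,y,\tau)$.

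Where $\beta_1>0$, this sign is $s_1$. By comparison of differential equations, $E_s-e_\tau$ has the strict sign $s_1$ once the support of $\beta_1$ is passed. From there on, $e_\tau$ solves the same equation as $E_s$, because $A_s(p,e_\tau(p),\tau)=0$. Solutions cannot cross, so the sign persists.

Consequently, where $\beta_2>0$, the difference $E_s'-Q(p,E_s,\tau)$ has the strict sign $s_1s_2$. Let $\bar E$ be the solution obtained by setting $\beta_2=0$. It depends on $(\tau,s_1)$ only. A second comparison shows that $E_s(p^1)-\bar E(p^1)$ has the strict sign $s_1s_2$. Hence $CV_+>\bar E(p^1)-y^0>CV_-$.
\end{proof}

\subsection{What panels add in the additive model}

Consider the model of all consumers of the form \eqref{eq:additive} for a given $\Phi$. Fix two budgets with $p^0\ne p^1$, and let $W^\omega:=v^\omega(b^1)-v^\omega(b^0)$. Panels are unnecessary for the mean of $W^\omega$, but each further observation delivers one more moment.

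\begin{prop}\label{prop:moments}
The $T$-panel identifies $\E[(W^\omega)^n]$ for all $n\le T$. Conversely, let $U$ be continuous and suppose that $T$-panels identify $\E[U(W^\omega)]$ throughout the model. Then $U$ is a polynomial of degree at most $T$ near every value that $W^\omega$ can take.
\end{prop}

\begin{proof}
See Appendix~\ref{app:moments}.
\end{proof}

In particular, cross sections identify no average of a strictly concave function of the welfare change, even in this model.

\section{Conclusion}\label{sec:conclusion}

Under unrestricted heterogeneity, no finite panel identifies a Paretian comparison of two non-nested budgets. Among Engel systems, identification requires a common marginal utility of income, and then mean demand suffices. Outside this case, exact welfare conclusions from these systems rest on restrictions on how individual coefficients vary with prices. The alternatives are to report bounds or local approximations, or to let the number of observations per consumer grow.

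Two classification problems remain. We have not treated nonlinear families of Engel curves with three or more goods. Nor have we classified restrictions on direct utility, such as separability. For the latter, the averaging argument behind \eqref{eq:formula} still works whenever the marginal utility of income is a known function of prices, income and the chosen bundle. It would be valuable to know how close that condition is to being necessary.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allen, R., and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87, 1021--1054.
\item Banks, J., R. Blundell, and A. Lewbel (1997). Quadratic Engel curves and consumer demand. \emph{Review of Economics and Statistics} 79, 527--539.
\item Baqaee, D., A. Burstein, and Y. Koike-Mori (2024). Measuring welfare by matching households across time. \emph{Quarterly Journal of Economics} 139, 533--573.
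\item Barrington, D. (1989). Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$. \emph{Journal of Computer and System Sciences} 38, 150--164.
\item Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83, 617--649.
\item Chernozhukov, V., B. Deaner, Y. Gao, J. Hausman, and W. Newey (2026). Linear estimation of structural and causal effects for nonseparable panel data. arXiv:2607.28291.
\item d'Aspremont, C., and L. Gevers (1977). Equity and the informational basis of collective choice. \emph{Review of Economic Studies} 44, 199--209.
\item Deaton, A., and J. Muellbauer (1980). An almost ideal demand system. \emph{American Economic Review} 70, 312--326.
\item Dow, J., and S. Werlang (1988). The consistency of welfare judgments with a representative consumer. \emph{Journal of Economic Theory} 44, 269--280.
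\item Echenique, F., and Q. Valenzuela-Stookey (2024). Utilitarian social choice and distributional welfare analysis. arXiv:2411.01315.
\item Eisenberg, E. (1961). Aggregation of utility functions. \emph{Management Science} 7, 337--350.
\item Gauthier, C., S. Maes, and R. Malhotra (2023). Consumer welfare under individual heterogeneity. arXiv:2303.01231, revised version.
\item Gorman, W. M. (1953). Community preference fields. \emph{Econometrica} 21, 63--80.
\item Gorman, W. M. (1981). Some Engel curves. In A. Deaton (ed.), \emph{Essays in the Theory and Measurement of Consumer Behaviour}. Cambridge University Press.
\item Hausman, J. (1981). Exact consumer's surplus and deadweight loss. \emph{American Economic Review} 71, 662--676.
\item Hausman, J., and W. Newey (2016). Individual heterogeneity and average welfare. \emph{Econometrica} 84, 1225--1248.
\item Hoderlein, S., and A. Vanhems (2018). Estimating the distribution of welfare effects using quantiles. \emph{Journal of Applied Econometrics} 33, 52--72.
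\item Jaravel, X., and D. Lashkari (2024). Measuring growth in consumer welfare with income-dependent preferences. \emph{Quarterly Journal of Economics} 139, 477--532.
\item Jerison, M. (1994). Optimal income distribution rules and representative consumers. \emph{Review of Economic Studies} 61, 739--771.
\item Kirman, A. (1992). Whom or what does the representative individual represent? \emph{Journal of Economic Perspectives} 6(2), 117--136.
\item Lewbel, A. (1991). The rank of demand systems: Theory and nonparametric estimation. \emph{Econometrica} 59, 711--730.
\item Lewbel, A., and K. Pendakur (2017). Unobserved preference heterogeneity in demand using generalized random coefficients. \emph{Journal of Political Economy} 125, 1100--1148.
\item Minsky, M., and S. Papert (1969). \emph{Perceptrons}. MIT Press.
\item Russell, T., and F. Farris (1993). The geometric structure of some systems of demand equations. \emph{Journal of Mathematical Economics} 22, 309--325.
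\item Sandomirskiy, F., and P. Ushchev (2024). The geometry of consumer preference aggregation. arXiv:2405.06108.
\item Scott, D. (1964). Measurement structures and linear inequalities. \emph{Journal of Mathematical Psychology} 1, 233--247.
\item Sen, A. (1970). \emph{Collective Choice and Social Welfare}. Holden-Day.
\item Shamir, A. (1979). How to share a secret. \emph{Communications of the ACM} 22, 612--613.
\item Vartia, Y. (1983). Efficient methods of measuring welfare change and compensated income in terms of ordinary demand functions. \emph{Econometrica} 51, 79--98.
\end{list}}

\appendix

\section{Proofs omitted in the main text}

\subsection{Proof of Theorem~\ref{thm:dichotomy} for type A}\label{app:typeA}

Suppose that $\D$ has no reversal of some order. Subscripts denote partial derivatives.

With two goods, every smooth demand comes from a smooth $v$ with $v_y>0$. To see this, apply Lemma~\ref{lem:flow} with $\bar v=y$, $\ell=p$, and $X$ a compactly supported extension of the demand. So $\eta$ is admissible exactly when $G(p,y,\eta(p))$ satisfies \eqref{eq:regular}. Admissibility is therefore $C^1$-open, and each $H_p$ is open.

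\emph{Step 1: every consumer in $\D$ has a representation whose marginal utility $\Lambda$ makes $\Lambda(p,y)\,G_\eta(p,y,\eta(p))$ independent of $y$.}

Let $\bar v\in\D$ have coefficient function $\eta$. In the coordinates $(t,u)=(p,\bar v(p,y))$, set
\[
Z(t,u,\xi):=\bar\lambda(p,y)\,\big[G(p,y,\eta(p)+\xi)-G(p,y,\eta(p))\big].
\]
Multiply by a cutoff equal to one on the image of $\B$, so that $Z$ is defined on $\R^2$. By \eqref{eq:demand}, the control $\xi(\cdot)$ produces the demand $G(p,y,\eta(p)+\xi(p))$. Hence Lemma~\ref{lem:parity} applies, and its rank condition must fail at every interior budget.

Evaluate all derivatives at $\xi=0$. Since $Z_\xi=\bar\lambda G_\eta\neq0$, at each interior point there is a number $\kappa$ such that
\[
Z_{\xi u}=\kappa Z_\xi,\qquad Z_{\xi ut}=\kappa Z_{\xi t}.
\]
The first equation gives $\kappa=Z_\xi\cdot Z_{\xi u}/|Z_\xi|^2$, which is smooth up to the boundary. Differentiating the first equation in $t$ and subtracting the second gives $\kappa_t=0$. By Lemma~\ref{lem:level}, $\kappa$ is a smooth function of $u$ alone.

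Let $F'=\exp(-\int\kappa)$. The representation $F(\bar v)$ has marginal utility $\Lambda=F'(\bar v)\bar\lambda$. The product $\Lambda G_\eta=F'(u)Z_\xi$ has zero derivative in $u$, as claimed.

\emph{Step 2: $D_y\log\Lambda$ is the same for all consumers.}

Define $h(p,y,\eta):=-G_\eta\cdot G_{\eta y}/|G_\eta|^2$. By Step 1, every admissible $\eta$ satisfies
\begin{equation}\label{eq:h}
D_y\log\Lambda=h,\qquad G_{\eta y}=-h\,G_\eta\qquad\text{at }(p,y,\eta(p)).
\end{equation}
Differentiating Roy's identity in income gives $\Lambda_p+(q\Lambda)_y=0$. Divide by $\Lambda$, differentiate in $y$ again, and use \eqref{eq:h}:
\[
h_p+h_\eta\cdot\eta'(p)+(Gh)_y+G_{yy}=0\qquad\text{at }(p,y,\eta(p)).
\]
Fix $p^*$. For small $\zeta\in\R^d$, the function $\eta(p)+(p-p^*)\zeta$ is also admissible. At $p^*$ it changes the left side only by $h_\eta\cdot\zeta$. Hence $h_\eta(p^*,y,\cdot)=0$ on $H_{p^*}$. This set is open and connected, so $h(p,y,\eta)$ has a common value $h(p,y)$ for all $\eta\in H_p$.

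\emph{Step 3: additivity.}

Fix one consumer in $\D$, with coefficients $\bar\eta$ and demand $\bar q$. Let $\Phi$ be her representation from Step 1. Then $D_y\log\Phi_y=h(p,y)$. By \eqref{eq:h} and Step 2, $\Phi_y(p,y)G_\eta(p,y,\eta)$ is independent of $y$ for every $\eta\in H_p$.

For any other consumer, integrate this vector along a path in $H_p$ from $\bar\eta(p)$ to $\eta(p)$. It follows that $\Phi_y\,(q-\bar q)$ is a function $a(p)$ of price alone. So $q$ is the demand of $\Phi+\psi$ with $\psi'=-a$, and Lemma~\ref{lem:level} gives (ii). \qed

\subsection{Proof of Proposition~\ref{prop:gap}}\label{app:gap}

Let $\ell(p)=x\cdot(p-p^0)$, $t_0=0$, and
\[
\bar v=y-a(p),\qquad a(p)=\ell(p)-\tfrac\kappa2|p-p^0|^2.
\]
Choose $\kappa>0$ so small that $\tfrac\kappa2|p^1-p^0|^2<\varepsilon L$ and that, on $\B$, $\tfrac\varepsilon4x-\kappa(p-p^0)\gg0$ and $p\cdot\nabla a<y$. For any field $X$, direct differentiation gives
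\[
q_X=x-\kappa(p-p^0)+Xx,\qquad S=-\kappa I+(X_t+XX_u)\,xx^\top .
\]

Inside $(0,\varepsilon L/4)$, use a small field with flow \eqref{eq:translation}. Draw the angles as in Theorem~\ref{thm:anything}, so that this flow adds $\delta$ in the first population and $-\delta$ in the second. For $t\ge\varepsilon L/4$, use in both populations
\[
X(t,u)=-(1-\varepsilon/4)\,\chi(t)\,\sigma(u).
\]
Here $\chi$ is smooth and nondecreasing, equal to $0$ up to $\varepsilon L/4$ and to $1$ from $\varepsilon L/2$. The function $\sigma$ is smooth and nonincreasing, equal to $1$ up to $y^0-\delta$ and to $0$ from $y^0+\delta$. On this range $-(1-\varepsilon/4)\le X\le0$, $X_t\le0$ and $X_u\ge0$, so \eqref{eq:regular} holds.

The populations are $T$-equivalent, and all their members buy $x$ at $(p^0,y^0)$. The compensating variation is $a(p^1)+\Psi_L(y^0)-y^0$. In the first population $\Psi_L(y^0)=y^0+\delta$, so $CV>(1-\varepsilon)L$. In the second,
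\[
\Psi_L(y^0)\le y^0-(1-\varepsilon/4)(1-\varepsilon/2)L,
\]
so $CV<\varepsilon L$. \qed

\subsection{Proof of Proposition~\ref{prop:longrun}}\label{app:longrun}

Take $\ell(p)=\log p_1$ and $t_0=0$. The consumer $v_X$ has budget shares $w=\alpha+Xe_1$ and marginal budget shares $w+X_ue_1$. Her Slutsky matrix satisfies
\[
\big(p_ip_jS_{ij}/y\big)_{ij}=(X_t+XX_u)\,e_1e_1^\top+ww^\top-\operatorname{diag}(w).
\]
This matrix is negative definite when $X=0$. So \eqref{eq:regular}, normality and the bounds on shares hold at all positive budgets if $X$, $X_t$ and $X_u$ are uniformly small.

Let $s\in\{0,1\}^{T+1}$ and $\kappa,\delta>0$. Define $A^\pm$ by the following steps. Add $\pi s_i/\kappa$ to $u$, one bit at a time. Apply the time-one flow of $\pm\delta\sin\kappa u$. Then subtract the same amounts, one bit at a time. The resulting map is the time-one flow of $\pm(-1)^{|s|}\delta\sin\kappa u$. Let $B^\pm$ be the time-one flow of $\pm\delta\cos\kappa u$.

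Inside $(0,1)$, apply $A^+,B^+,A^-,B^-$ in that order. Repeat with period one in $t$. Put $a(u)=(-1)^{|s|}\sin\kappa u$ and $b(u)=\cos\kappa u$. Taylor expansion gives, uniformly in $u$,
\[
\Psi_1(u)=u+\delta^2(ab'-ba')+O(\delta^3)=u-(-1)^{|s|}\kappa\delta^2+O(\delta^3).
\]
Choose $\kappa$ large and then $\delta$ small. The field is then uniformly $C^1$-small, and the remainder is at most $g:=\kappa\delta^2/2$ in absolute value.

Thus $\Psi_N(u)\le u-gN$ for even $|s|$, and $\Psi_N(u)\ge u+gN$ for odd $|s|$. Since $\Psi_N(v_X)=\bar v$ when $\log p_1=N$, the stated inequalities follow. Each step depends on at most one bit, so the uniform populations on even and odd strings are $T$-equivalent. \qed

\subsection{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

We have $W^\omega=\int_{b^0}^{b^1}\lambda\,(dy-q^\omega\cdot dp)$. Its $n$th power is an $n$-fold integral of a known function of the demands at $n$ budgets. Fubini's theorem gives the first claim.

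For the converse, take a consumer $\Phi+\psi$ with welfare change $\bar W$. Choose a linear $\ell$ with $\ell(p^0)<\ell(p^1)$. Let $B_0,\dots,B_{T+1}$ be smooth functions that rise from $0$ to $1$ on disjoint closed intervals between these two values. For small $z$ and $\varepsilon$, and $s\in\{0,1\}^{T+1}$, the function
\[
\Phi+\psi+zB_0(\ell)+\varepsilon\sum_{i=1}^{T+1}s_iB_i(\ell)
\]
is a consumer in the model, with welfare change $\bar W+z+\varepsilon|s|$. Her demand at any budget depends on at most one bit. The even and odd populations are $T$-equivalent, so
\[
\sum_s(-1)^{|s|}\,U(\bar W+z+\varepsilon|s|)=0.
\]
Mollify in $z$, divide by $\varepsilon^{T+1}$, and let $\varepsilon\to0$. The $(T+1)$st distributional derivative of $U$ vanishes near $\bar W$. \qed

\section{Additional results}

\subsection{The introductory example}\label{app:example}

Let $t=\log p$, and let $\theta$ be the argument of the sine in \eqref{eq:example}. Along an indifference curve $d\log y/dt=w$, and so
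\[
\frac{d\theta}{dt}=\pm1+\tfrac25\sin\theta,
\]
with the plus sign for the first population. The Slutsky inequality is $dw/dt<w(1-w)$, with the derivative taken along this curve. It holds because
\[
\frac{dw}{dt}-w(1-w)\le\tfrac15|\cos\theta|+\tfrac1{25}+\tfrac1{25}\sin^2\theta-\tfrac14\le\tfrac15+\tfrac1{25}-\tfrac14<0 .
\]
The marginal budget share $\tfrac12+\tfrac15(\sin\theta+2\cos\theta)$ lies in $(0,1)$, so both goods are normal.

From any starting value, $\theta$ completes one turn in time
\[
\int_0^{2\pi}\frac{d\theta}{1+\frac25\sin\theta}=\frac{10\pi}{\sqrt{21}}=\Delta .
\]
In the first population, $2\log y$ rises by $2\pi$ over this time. In the second, $2\log y-2t$ falls by $2\pi$. The required increases in log income are therefore $\pi$ and $\Delta-\pi$.

\subsection{General linear systems}\label{app:linear}

Let $k\ge2$. Consider the model of all consumers with demand
\[
q=\bar q+\sum_{r=1}^da_r(p)\,g_r(p,y),
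\]
where $\bar q$ is the demand of a consumer $\bar v$. Assume that the $g_r$ are smooth, have no common zero, and are linearly independent in $y$ at each $p$. Assume also that the coefficients are free in the following sense: for each $p^*$, $r$ and $j$, some consumer in the model has $a_{rj}$ as her only nonzero coefficient at $p^*$. We show that the model is of type B.

Use the coordinates $(p,u)$ with $u=\bar v(p,y)$, and write $\partial_i$ for the derivative in $p_i$ at fixed $u$. Put $F_r=\bar\lambda g_r$ and $X_j=\sum_ra_{rj}F_r$. Indifference surfaces solve $du=X\cdot dp$, so Slutsky symmetry reads
\[
\partial_iX_j+X_i\,\partial_uX_j=\partial_jX_i+X_j\,\partial_uX_i .
\]
Evaluate this at $p^*$ for the consumer just described and for $i\ne j$. Since $X_i(p^*,\cdot)=0$, it shows that $\partial_iF_r(p^*,\cdot)$ lies in the span of $F_1(p^*,\cdot),\dots,F_d(p^*,\cdot)$. As $k\ge2$, this holds for every $i$.

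Hence $\partial_iF=\Gamma_i(p)F$ for matrices $\Gamma_i$, which are smooth by linear independence. Equality of mixed partial derivatives, with linear independence again, gives $\partial_j\Gamma_i+\Gamma_i\Gamma_j=\partial_i\Gamma_j+\Gamma_j\Gamma_i$. This is the Frobenius condition for the system $\partial_iC=-C\Gamma_i$, which therefore has an invertible solution $C(p)$ on the box $P$. Then $\partial_i(CF)=0$ for all $i$. By Lemma~\ref{lem:level}, $CF=f(\bar v)$ for a smooth vector function $f$, and $f$ has no zero. Absorbing $C^{-1}$ into the coefficients gives a model of type B.

\end{document}
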